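\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title{Selection of straight periodic cracks among all crack geometries
in directional drying}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The law $\lambda\sim H^{2/3}$ for the crack spacing in a drying layer of
thickness $H$ was obtained by Komatsu and Sasa from a one-dimensional model,
in which cracks are straight and parallel by assumption.
We remove this assumption. For a two-dimensional elastic layer tied to its
cell and shrinking along one axis, we prove that energy minimization over
cracks of arbitrary shape produces repeated bisection by straight lines,
and that the ground state is a periodic array of straight cracks.
The results hold for every thickness and every Poisson ratio $0\le\nu<1/2$.
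They give the exact critical thickness and the $2/3$ law with its prefactor.
\end{abstract}

\maketitle

According to Griffith, a crack forms when the elastic energy it releases pays
for its surface \cite{griffith}. Francfort and Marigo turned this balance into
a principle that also determines the shape of the crack \cite{fm}.
Directional drying is a natural test of the principle. A colloidal suspension
that dries from one open side of a thin cell breaks into straight strips of
nearly equal width \cite{allain}. Komatsu and Sasa explained the regularity by
repeated bisection, and found that the spacing $\lambda$ grows as the $2/3$
power of the cell thickness $H$ \cite{ks}. The same exponent was later obtained
for polygonal cracks by a scaling argument \cite{flores} and observed over
three decades in thickness \cite{ma}.

Our question is whether the energy really selects such a pattern.
The model of Ref.~\cite{ks} is a chain, so a crack has a position but no shape.
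Other calculations of the spacing also start from straight parallel cracks
\cite{thouless,hs}. Le\'on Baldelli {\it et al.} solved the one-dimensional
variational problem and obtained periodic cracks \cite{lb1}.
In two dimensions, curved, branched and polygonal cracks compete with straight
ones. They have been studied for particular geometries \cite{xh} and
numerically \cite{lb2}, but we know of no proof that the parallel array is a
minimizer there. In this Letter we prove it, both for the bisection process
and for the ground state, with no restriction on the competing cracks.

We consider a layer occupying a region $\Omega$ of the $xy$ plane, with $y$ the
drying direction. As in Ref.~\cite{ks}, the diffusion length of water is taken
to be large, and we treat the shrinkage
$\varepsilon=\diag(\varepsilon_1,\varepsilon_2)$ as uniform.
The plates exert a restoring force on the in-plane displacement $u=(u_1,u_2)$.
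The energy is that of a brittle membrane on an elastic foundation
\cite{xh,lb2},
\begin{equation}\label{phys}
KH\int_\Omega\Big[Q_\nu\big(e(u)+\varepsilon\big)
+\frac{|u|^2}{2\ell^2}\Big]+\Gamma H|J_u|,
\end{equation}
where
\[
Q_\nu(e)=\tfrac12\big(e_{11}^2+2\nu e_{11}e_{22}+e_{22}^2\big)+(1-\nu)e_{12}^2 .
\]
Here $e(u)$ is the strain, $K$ an elastic modulus, $\nu$ the in-plane Poisson
ratio, $\ell\propto H$ the screening length and $\Gamma$ the fracture energy.
The crack $J_u$ is the jump set of $u$. Its length is $|J_u|$ and its unit
normal is $(n_1,n_2)$. For $\varepsilon_2=0$ and $u=(u_1(x),0)$,
Eq.~(\ref{phys}) is, up to a constant, the continuum energy of Ref.~\cite{ks},
with
\begin{equation}\label{dict}
\varepsilon_1=C/3,\qquad \ell=H\sqrt{3/(\kappa C)} .
\end{equation}
In that model $C$ is the volume shrinkage and $\kappa$ is a number of order
unity.

We admit every displacement of finite energy, that is, every
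$u\in GSBD^2(\Omega)\cap L^2$ \cite{dm}. Cracks may curve, branch, end in the
bulk or have infinitely many components.
Let $p=\varepsilon_1+\nu\varepsilon_2>0$. We measure lengths in units of $\ell$,
displacements in units of $-p\ell$ and energies in units of $KHp^2\ell^2$.
After a constant is dropped, the energy is
\begin{equation}\label{E}
E_{\nu,q}(u)=\int_\Omega\Big[Q_\nu(e)-e_{11}-q\,e_{22}+\tfrac12|u|^2\Big]
+g|J_u|,
\end{equation}
with $q=(\nu\varepsilon_1+\varepsilon_2)/p$ and $g=\Gamma/(K\ell p^2)$.
Shrinkage along $x$ alone corresponds to $q=\nu$, and isotropic shrinkage to
$q=1$. By a strip of width $w$ we mean the region $|x|<w/2$ with free sides,
periodic in $y$ with an arbitrary period $L_y$.

We first recall the one-dimensional patterns \cite{ks,lb1}.
An unbroken strip has the equilibrium displacement
$u_1=\sinh x/\cosh(w/2)$, $u_2=0$, and the energy $-L_y\tanh(w/2)$.
Let $u^{(n)}$ be the state in which straight cracks parallel to the $y$ axis
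cut the strip into $n$ equal pieces, each in equilibrium. Then
\begin{equation}\label{En}
E(u^{(n)})/L_y=-n\tanh\frac{w}{2n}+(n-1)g .
\end{equation}
This is strictly convex in the real variable $n$. Its derivative is
$g-G(w/n)$, and its increment from $n=1$ to $n=2$ is $g-R(w)$, where
\begin{equation}
G(w)=\tanh\frac w2-\frac w2\sech^2\frac w2,\qquad
R(w)=2\tanh\frac w4-\tanh\frac w2 .
\end{equation}
Both functions increase from $0$ to $1$, and the strict concavity of $\tanh$
gives
\begin{equation}\label{inter}
G(w/2)<R(w)<G(w).
\end{equation}
For $g<1$ we define $\lambda_e$ by $G(\lambda_e)=g$ and put
$a=\sech(\lambda_e/2)$. For $g\ge1$ we put $a=0$.

We now state the results. The departure of a state from a one-dimensional
pattern is measured by
\begin{equation}
\Delta(u)=\int_\Omega\big(\tfrac12u_2^2+\tfrac12e_{22}^2+e_{12}^2\big)
+g\int_{J_u}(1-|n_1|)\ \ge0 .
\end{equation}

\medskip\noindent
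{\bf (I)} {\it Let $0\le\nu\le1/2$ and $q=\nu$. On a strip of any width $w$,
every admissible $u$ satisfies
\begin{equation}\label{main}
E(u)\ge E(u^{(n)})+(1-2\nu)\Delta(u),
\end{equation}
with $n=1$ if $g\ge R(w)$, and with $n=2$ if $G(w/2)\le g\le R(w)$.
If $\nu<1/2$ and $g\ne R(w)$, this $u^{(n)}$ is the only minimizer.}

\medskip\noindent
{\bf (II)} {\it Let $0\le\nu\le1/2$ and $\nu\le q\le\nu(2-a)$.
On any bounded Lipschitz domain, every admissible $u$ satisfies
\begin{equation}\label{bulk}
E(u)\ge-\tfrac12a^2|\Omega|-\tfrac12g|\partial\Omega|+(1-2\nu)\Delta(u).
\end{equation}
If $g<1$, then Eq.~(\ref{main}) holds on the strip of width $w=n\lambda_e$ for
every integer $n\ge1$, and for $\nu<1/2$ the periodic array $u^{(n)}$ is the
only minimizer. If $g>1$, every crack of positive length raises the energy of
a doubly periodic layer above that of the unbroken state.}
\medskip

Before the proofs, we explain how (I) determines the time evolution.
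Take $\nu<1/2$, $\varepsilon_2=0$ and a strip of physical width $L$.
Let $C=3\varepsilon_1$ increase in steps up to $C_\infty$, with $\ell$ either
constant or given by Eq.~(\ref{dict}). At each step the energy is minimized
over all admissible states, and existing cracks are kept at no further cost
\cite{fm}. Put $w_j=2^{-j}L/\ell$. The ratio $R(w_j)/g$ increases continuously
from zero with $C$. It passes through $1$ at a value $C_j$, and
$C_0<C_1<\cdots$. By Eq.~(\ref{inter}), there is an interval just above $C_j$
on which
\[
R(w_{j+1})<G(w_j/2)\le g<R(w_j).
\]
Suppose that no step equals any $C_j$, and that the steps are fine enough to
visit each of the finitely many intervals with $C_j<C_\infty$.
Once the layer has been cut into equal strips, the minimization splits into
independent problems on those strips. By (I) and induction on $j$, nothing
breaks until $C_j$ is passed, and at the next step every strip is cut along
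its midline. Repeated bisection by straight cracks is therefore the only
possible evolution.

We turn to the proofs. For $\nu=q=0$ one can bound the energy separately on
each line $y={\rm const}$. For $\nu>0$ this bound is no longer sharp, because
the pieces carry a stress along $y$ that a curved or oblique crack could
release. Our first step is the identity
\begin{equation}\label{affine}
E_{\nu,q}=(1-2\nu)E_{0,0}+2\nu E_{1/2,\,q/(2\nu)}\qquad(0<\nu\le1/2).
\end{equation}
The energy (\ref{En}) does not depend on $\nu$ or $q$. It thus suffices to
prove Eqs.~(\ref{main}) and (\ref{bulk}) for $\nu=0$ and for $\nu=1/2$.

We use calibrations, which Alberti, Bouchitt\'e and Dal Maso introduced for
scalar free-discontinuity problems \cite{abd}. Gobbino and Picenni used them
for periodic staircases in a scalar piecewise constant problem \cite{gp}.
In elasticity the unknown is a vector and the energy does not control
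rotations, which imposes a symmetry condition on the calibration.
Consider
\[
I(v)=\int_\Omega\Big[Q_\nu(e(v))-P(x):e(v)+\tfrac12|v|^2+f(x)v_1\Big]+g|J_v|
\]
on a bounded Lipschitz domain, with $P$ diagonal and $P,f$ smooth.
For symmetric $S$ let $\|S\|^2=2\max_e[S:e-Q_\nu(e)]$. At $\nu=1/2$,
\begin{equation}\label{norm}
\|S\|^2=S_{11}^2+\tfrac13(2S_{22}-S_{11})^2+4S_{12}^2
=\tfrac43(\tr S)^2-4\det S .
\end{equation}
Let $F(x,v)\in\mathbb R^2$ be bounded and Lipschitz, for $v\in\mathbb R^2$ and
$x$ in a neighborhood of the projection of $\overline\Omega$.
Suppose that the matrix $\nabla_vF$ is symmetric and that, for a constant $c$,
\begin{align}
\|P-\nabla_vF\|^2&\le|v|^2+2fv_1+2\partial_xF_1+c
&&\text{almost everywhere},\label{A}\\
|F(x,v)-F(x,\tilde v)|&\le g&&\text{for all }x,v,\tilde v.\label{B}
\end{align}
Then every admissible $v$ satisfies
\begin{equation}\label{cal}
I(v)\ge-\tfrac12c|\Omega|-\int_{\partial\Omega}M,\qquad M(x)=\sup_v|F(x,v)| .
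\end{equation}

To see this, assume first that $F$ is smooth and $v\in SBV\cap L^\infty$.
By the chain rule and the symmetry of $\nabla_vF$, the divergence of
$F(x,v(x,y))$ has the bulk density $\partial_xF_1+\nabla_vF:e(v)$.
By Eq.~(\ref{A}), the sum of this density and the integrand of $I$ is at least
$-c/2$. By the Gauss--Green formula and Eq.~(\ref{B}), the integral of the
density is at most $\int_{\partial\Omega}M+g|J_v|$. This gives
Eq.~(\ref{cal}). If $F$ is only Lipschitz, we convolve it with an even product
kernel of small width. Equation~(\ref{B}) is preserved. By Jensen's inequality
so is Eq.~(\ref{A}), with $P$ and $f$ mollified and $c$ increased by the
variance of the kernel. We then let the width tend to zero.
Finally, for every admissible $v$ there are $v^k\in SBV\cap L^\infty$ such that
$v^k\to v$ and $e(v^k)\to e(v)$ in $L^2$, and the length of the symmetric
difference of $J_{v^k}$ and $J_v$ tends to zero \cite{iurlano,cc}.
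Both $I$ and $\Delta$ converge along this sequence.

For $\nu=0$ and $P_{22}=0$ we take $F=(V(x,v_1),0)$. Here $V(x,t)$ must have
oscillation at most $g$ in $t$ and satisfy
\begin{equation}\label{A0}
(P_{11}-\partial_tV)^2\le t^2+2ft+2\partial_xV+c .
\end{equation}
The argument then leaves the terms in $v_2$, $e_{22}$ and $e_{12}$ unused, and
it needs only $g|n_1|$ per unit length of crack. In this case $\Delta(v)$ can
be added to the right side of Eq.~(\ref{cal}).

We next construct the calibration for (II), where $P=\diag(1,q)$, $f=0$ and
$c=a^2$. Put
\[
U=\sqrt{1-a^2},\qquad s(t)=\sqrt{t^2+a^2},\qquad
V(t)=\int_0^t\max\{1-s(\tau),0\}\,d\tau .
\]
For $g<1$ we have $U=\tanh(\lambda_e/2)$ and $2V(U)=U-a^2\lambda_e/2=g$.
For $g\ge1$ we have $2V(U)=1$. Thus $|V|\le g/2$. Also $(1-V')^2\le s^2$, which
is Eq.~(\ref{A0}). This settles $\nu=0$.

For $\nu=1/2$ write $q=1/2+\delta$, so that $0\le\delta\le(1-a)/2$.
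Let $\rho=|v|$ and $r=s(\rho)$, and let $\ii$ be the unit vector along $x$.
We define
\begin{equation}\label{Fper}
F(v)=m(\rho)\,v+k(v_1)\,\ii,\qquad
m(\rho)=\begin{cases}q-r/2,&\rho\le U,\\ \delta U/\rho,&\rho\ge U,\end{cases}
\end{equation}
where $k(0)=0$, $k'(t)=1-q-a^2/(2s(t))$ for $|t|<U$, and $k'=0$ for $|t|>U$.
This field is Lipschitz and $\nabla_vF$ is symmetric. We have $m\ge0$, and
$0\le k'\le1/2-\delta$ because $s\ge a$. Differentiation shows that
$m(\rho)\rho+k(\rho)=V(\rho)$. Hence $|F|\le V(\rho)\le g/2$, which gives
Eq.~(\ref{B}). Equation~(\ref{A}) requires $\|S\|^2\le r^2$ for
$S=P-\nabla_vF$.

For $\rho<U$, with $s=s(v_1)$,
\[
S=\frac r2\,\mathbf 1+\frac{v\otimes v}{2r}+\frac{a^2}{2s}\,\ii\otimes\ii .
\]
Put $z=a^2(r-s)/(2rs)$, so that $0\le z\le s/2$. Using $v_2^2=r^2-s^2$ we find
$\tr S=3r/2+z$ and $\det S=r^2/2+rz+sz/2$. Equation~(\ref{norm}) gives
\begin{equation}
\|S\|^2=r^2-2z\big(s-\tfrac23z\big)\le r^2 .
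\end{equation}
For $\rho>U$ put $A=\delta Uv_2^2/\rho^3$ and $B=\delta(1-U/\rho)$, so that
$A,B\ge0$ and $A+B\le\delta$. Then
\[
S_{11}=1-A-k',\qquad S_{22}=\tfrac12+A+B,\qquad S_{12}^2=A(\delta-A-B),
\]
and therefore
\begin{equation}
\|S\|^2=1+\tfrac43B^2-2A(1-2\delta)-\tfrac23k'\,(3-6A-2B-2k') .
\end{equation}
The last two terms are nonpositive, since $\delta\le1/2$ and
$6A+2B+2k'\le1+4\delta$. Moreover $\delta\le(1-a)/2\le U/2$, so
$B\le(\rho-U)/2$. Thus $\|S\|^2\le1+(\rho-U)^2\le1+\rho^2-U^2=r^2$.
This proves Eq.~(\ref{bulk}).

On a strip, we apply Eq.~(\ref{bulk}) to a rectangle made of $N$ periods,
divide by $N$ and let $N\to\infty$. The result is
\[
E(u)\ge-L_y\big(\tfrac12a^2w+g\big)+(1-2\nu)\Delta(u).
\]
For $w=n\lambda_e$ the first term equals $E(u^{(n)})$, which gives
Eq.~(\ref{main}). On a doubly periodic layer with $g>1$, the same limit in both
directions, applied with $g$ replaced by $1$, gives $E(u)\ge(g-1)|J_u|$.
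The unbroken state $u=0$ has zero energy. This proves (II) apart from
uniqueness.

We now construct the calibration for (I), starting with $g\ge R(w)$.
The stress in the unbroken strip is $h(x)\diag(1,\nu)$, where
\[
h(x)=1-\frac{\cosh x}{\cosh(w/2)} .
\]
Expanding the energy, we obtain $E(u^{(1)}+v)=E(u^{(1)})+I(v)$ with
$P=h\diag(1,\nu)$ and $f=-h'$. Also $\Delta(u^{(1)}+v)=\Delta(v)$.
We seek a calibration with $c=0$. For $|x|<w/2$ define
\[
\alpha=\tanh\Big(\frac w2-x\Big),\quad
\beta=\tanh\Big(\frac w2+x\Big),\quad
\sigma=\alpha+\beta,\quad
b_\pm=\tanh\Big(\frac w4\pm\frac x2\Big).
\]
Then $\alpha'=\alpha^2-1$ and $\beta'=1-\beta^2$. The addition formulas give
\begin{equation}\label{ids}
h=\frac{2b_+b_-}{1+b_+b_-},\quad h'=\frac{b_--b_+}{1+b_+b_-},\quad
\frac h\beta-h'=b_+,\quad \frac h\alpha+h'=b_- .
\end{equation}
The scalar calibration is
\begin{equation}
V(x,t)=\begin{cases}ht-\beta t^2/2,&0\le t\le h/\beta,\\
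ht+\alpha t^2/2,&-h/\alpha\le t\le0,\end{cases}
\end{equation}
continued by $V_+=h^2/(2\beta)$ for larger $t$ and by $V_-=-h^2/(2\alpha)$ for
smaller $t$. By Eq.~(\ref{ids}) and the concavity of $\tanh$, its oscillation is
\begin{equation}\label{osc}
V_+-V_-=\tfrac12h(b_++b_-)=b_++b_--\tanh\frac w2\le R(w)\le g .
\end{equation}
For $-h/\alpha\le t\le h/\beta$, Eq.~(\ref{A0}) is an equality by the formulas
for $\alpha'$ and $\beta'$. For $t\ge h/\beta$ it reads
$h^2\le t^2-2h't+2V_+'$. This is an equality at $t=h/\beta$, and the right side
increases with $t$ because $t-h'\ge b_+>0$. The range $t\le-h/\alpha$ is the
mirror image. This gives the calibration for $\nu=0$.

For $\nu=1/2$ we use parabolic coordinates in the $v$ plane,
\[
\xi=\tfrac12(\rho+v_1),\qquad\eta=\tfrac12(\rho-v_1),\qquad\rho=|v| .
\]
Thus $v_1=\xi-\eta$, $\rho=\xi+\eta$ and $v_2^2=4\xi\eta$.
Put $\mu=h-\beta\xi-\alpha\eta$. The set $\mu\ge0$ is a filled ellipse whose
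projection on the $v_1$ axis is $[-h/\alpha,h/\beta]$. On this set we define
\begin{equation}\label{Fstrip}
F_1=hv_1-\tfrac12\beta\xi^2+\tfrac12\alpha\eta^2,\qquad F_2=\tfrac12\mu v_2 .
\end{equation}
Note that $F_2$ vanishes on the boundary of the ellipse. Above and below the
ellipse, we give $F$ its value at the boundary points with the same $v_1$.
For $v_1\ge h/\beta$ we set $F=(V_+,0)$, and for $v_1\le-h/\alpha$ we set
$F=(V_-,0)$. The resulting field is continuous, and it is Lipschitz when $x$ is
restricted to a compact subinterval. In the last two regions
$\|P-\nabla_vF\|^2=h^2$, so Eq.~(\ref{A}) follows from Eq.~(\ref{A0}).
Two regions remain.

Inside the ellipse we have $\nabla_v\xi=(\xi,v_2/2)/\rho$ and
$\nabla_v\eta=(-\eta,v_2/2)/\rho$. The matrix $S=P-\nabla_vF$ is then symmetric,
with
\[
S_{11}=\frac{\beta\xi^2+\alpha\eta^2}{\rho},\quad
S_{12}=S_{21}=\frac{v_2(\beta\xi-\alpha\eta)}{2\rho},\quad
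2S_{22}-S_{11}=\frac{3\sigma\xi\eta}{\rho}.
\]
The terms in $\alpha\beta$ cancel in Eq.~(\ref{norm}), leaving
\begin{equation}
\|S\|^2=\beta^2\xi^2+\alpha^2\eta^2
+2\xi\eta\,\frac{\beta^2\xi+\alpha^2\eta}{\xi+\eta}.
\end{equation}
The right side of Eq.~(\ref{A}) is
\begin{equation}\label{rhs}
(\xi+\eta)^2-\beta'\xi^2+\alpha'\eta^2=\beta^2\xi^2+\alpha^2\eta^2+2\xi\eta .
\end{equation}
Since $\alpha,\beta<1$, the inequality holds.

Above and below the ellipse, $F_2=0$ and $F_1$ does not depend on $v_2$, so
$\nabla_vF$ is diagonal. The formula (\ref{Fstrip}) for $F_1$ still applies if
$\xi,\eta\ge0$ now denote the solution of
\[
\xi-\eta=v_1,\qquad\beta\xi+\alpha\eta=h .
\]
In this region $|v|\ge\xi+\eta$. Put $X=\beta\xi$ and $Y=\alpha\eta$, so that
$X+Y=h$. Differentiating the two relations and using Eq.~(\ref{ids}), we find
$\partial\xi/\partial v_1=\alpha/\sigma$,
$\partial\eta/\partial v_1=-\beta/\sigma$ and
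\[
\partial_x\xi=\partial_x\eta=\frac{h'-\beta'\xi-\alpha'\eta}{\sigma}
=-\frac1\sigma\Big[\Big(\frac{b_+}h-\beta\Big)X-\Big(\frac{b_-}h-\alpha\Big)Y\Big].
\]
Hence $S_{11}=(\alpha X+\beta Y)/\sigma$, $S_{22}=h/2$ and
\[
\|S\|^2=\frac{(\alpha X+\beta Y)^2+\frac13(\beta X+\alpha Y)^2}{\sigma^2}.
\]
The right side of Eq.~(\ref{A}) is at least the expression (\ref{rhs}) plus
$2(Y-X)\partial_x\xi$. We subtract $\|S\|^2$ and use
$(b_++b_-)/h=\sigma/(\alpha\beta)$. The difference is at least
\begin{equation}
\Big(\frac{2b_+}{\sigma h}-\frac{4\beta^2}{3\sigma^2}\Big)X^2
+\Big(2-\frac{8\alpha\beta}{3\sigma^2}\Big)XY
+\Big(\frac{2b_-}{\sigma h}-\frac{4\alpha^2}{3\sigma^2}\Big)Y^2 .
\end{equation}
The middle coefficient is positive because $4\alpha\beta\le\sigma^2$.
Since $h\le2b_+b_-\le2b_+\alpha$, we have
$2h\beta^2\le4b_+\alpha\beta\le2b_+\sigma$, so the first coefficient is
positive. The third is its mirror image. As $X,Y\ge0$, Eq.~(\ref{A}) holds here
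too.

To check Eq.~(\ref{B}), note that $F$ takes all its values on the filled
ellipse. There $h-\beta\xi\ge\mu\ge0$ and $h-\alpha\eta/2\ge\beta\xi$, so
\begin{equation}
V_+-F_1=\frac{(h-\beta\xi)^2}{2\beta}+\eta\Big(h-\frac{\alpha\eta}2\Big)
\ge\frac{\mu^2}{2\beta}+\beta\xi\eta\ge\mu\sqrt{\xi\eta}=|F_2| .
\end{equation}
In the same way $F_1-V_-\ge|F_2|$. The values of $F(x,\cdot)$ thus lie in the
square whose diagonal joins $(V_-,0)$ to $(V_+,0)$. By Eq.~(\ref{osc}) its
diameter is at most $g$.

For both calibrations $M(x)\le V_+-V_-\le h(x)$, which vanishes at the free
sides. We apply Eq.~(\ref{cal}) to $N$ periods of a slightly narrower strip,
divide by $N$, let $N\to\infty$, and then let the width tend to $w$.
This gives $I\ge\Delta$ for $\nu=0$ and $I\ge0$ for $\nu=1/2$.
With Eq.~(\ref{affine}), it proves Eq.~(\ref{main}) for $n=1$.
At $g=R(w)$ the states $u^{(1)}$ and $u^{(2)}$ have the same energy, so
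Eq.~(\ref{main}) holds there with $n=2$. At $g=G(w/2)$ it holds with $n=2$ by
(II). For fixed $u$ both sides are affine in $g$, so it holds on the whole
interval between these values.

It remains to prove uniqueness. For $\nu<1/2$, Eq.~(\ref{main}) forces
$\Delta(u)=0$ at a minimizer. Then $u_2=0$, $e_{12}=0$, and $n_2=0$ on the
crack. The slicing properties of $GSBD$ \cite{dm}, used in the directions
$(1,0)$ and $(1,1)$, show that $\arctan u_1\in SBV$. They also show that its
$y$ derivative has the bulk density $2e_{12}/(1+u_1^2)$ and a jump part
proportional to $n_2$. Both vanish, so $u_1$ depends on $x$ alone.
The pieces are then in equilibrium, and they have equal widths because $\tanh$
is strictly concave. Their number is fixed by the strict convexity of
Eq.~(\ref{En}). This completes the proofs of (I) and (II).

We can now read off the crack spacing. We return to physical units, with
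$\varepsilon_2=0$ and with Eq.~(\ref{dict}) at $C=C_\infty$. Then $g=H_0/H$,
where
\begin{equation}
H_0=3\sqrt{3\kappa}\,C_\infty^{-3/2}\,\Gamma/K .
\end{equation}
For $H<H_0$, no crack of any shape lowers the energy of a strip of any width.
For $H>H_0$, define
\begin{equation}
\lambda_*=2\ell\,\operatorname{artanh}T,\qquad
\frac{2T^3}{1+T^2}=\frac{H_0}H ,
\end{equation}
which is the condition $R(2\lambda_*/\ell)=g$. A strip splits exactly when it
is wider than $2\lambda_*$. For $L>2\lambda_*$ the final spacing is therefore
the number $\lambda=2^{-j}L$ that lies between $\lambda_*$ and $2\lambda_*$.
(The interval is quoted as $(\lambda_*/2,\lambda_*)$ in Ref.~\cite{ks}.)
For small $w$ we have $R(2w)=w^3/4+O(w^5)$ and $G(w)=w^3/12+O(w^5)$. Thus
\begin{equation}\label{law}
\lambda_*^3\simeq\gamma H^2,\qquad(\ell\lambda_e)^3\simeq3\gamma H^2,\qquad
\gamma=\frac{108\,\Gamma}{K\kappa C_\infty^3},
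\end{equation}
with relative errors of order $(H_0/H)^{2/3}$.
The first relation is the law of Komatsu and Sasa, and the second gives the
ground-state spacing. These formulas belong to the one-dimensional theory.
What (I) and (II) add is that they hold unchanged for the two-dimensional
layer, where straightness and orientation are now consequences of the energy.

We comment here on samples of arbitrary shape with free edges, such as a cell
with its open front. Let $q=\nu<1/2$ and $g<1$, and let $\Omega_N$ be a fixed
Lipschitz domain magnified by a factor $N$. Write $\mathcal E(g)=-a^2/2$, so
that $\mathcal E'(g)=1/\lambda_e$. The periodic array has the energy
$\mathcal E(g)|\Omega_N|+O(N)$. Let $u$ be any state whose energy is no larger,
for example a minimizer. Equation~(\ref{bulk}) gives $\Delta(u)=O(N)$.
Applied with a nearby value $\tilde g$, it also gives
\[
(\tilde g-g)|J_u|\ge[\mathcal E(\tilde g)-\mathcal E(g)]\,|\Omega_N|-O(N).
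\]
Taking $\tilde g=g\pm N^{-1/2}$, we obtain
\begin{equation}
\frac{|J_u|}{|\Omega_N|}=\frac1{\lambda_e}+O(N^{-1/2}),\qquad
\frac1{|J_u|}\int_{J_u}(1-|n_1|)=O(N^{-1}).
\end{equation}
The mean spacing and the orientation in the ground state of a large sample are
thus independent of its shape.

Finally, we discuss the range of the results. They concern the energy
(\ref{phys}), which omits debonding, gradients of water content and the
variation of the strain across the thickness. The evolution was treated for
$\varepsilon_2=0$. For the ground state, (II) allows some shrinkage along $y$
as well, and at $\nu=1/2$ it shows that the threshold $g=1$ is exact even for
isotropic shrinkage. Some limit on $\varepsilon_2$ is necessary.
Suppose we add to a parallel array a displacement $u_2(y)$ with transverse
cracks at a spacing $\Lambda$. The best such displacement changes the energy
per unit area by
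\[
\frac{g-\bar q^{\,2}\tanh(\Lambda/2)}{\Lambda},\qquad
\bar q=q-\nu\langle e_{11}\rangle\ge q-\nu,
\]
where $\langle e_{11}\rangle<1$ is the mean strain of the array.
If $q-\nu>\sqrt g$, the change is negative for large $\Lambda$, and a network
has lower energy. For thick layers, parallel cracks are therefore optimal up to
$q-\nu=\nu(1-a)\sim\nu g^{2/3}$, and they are not optimal beyond
$q-\nu=g^{1/2}$. The location of the transition between these two bounds
remains open.

\end{document}
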